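\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Hd}{\mathbf{H}^{drift}}
\newcommand{\Ha}{\mathbf{H}^{(\alpha)}}
\newcommand{\Hn}{\mathbf{H}^{\nu}}
\newcommand{\Hc}{\mathbf{H}^{cont}}
\newcommand{\pmain}{p^{main}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the regression approximation for\\ locally $\alpha$-stable L\'evy-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kulik proved that a locally $\alpha$-stable L\'evy-type operator on the line determines a unique strong Feller process, and that this process is close in law to a non-linear regression with $\alpha$-stable innovation. We give a short proof of this result and of all three of its error estimates: integral, uniform and kernel. The super-critical range $\alpha<1$, skewed noise, singular residual jumps and unbounded drift are covered, with the original exponents. We use neither a parametrix series nor approximate fundamental solutions. One a priori bound for signed solutions of the forward equation gives both existence and uniqueness, and one comparison lemma gives both pointwise estimates.
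\end{abstract}

\section{Introduction}

Heavy-tailed noise whose intensity and skewness vary with the state of a system is naturally modelled by a L\'evy-type process \cite{BSW}. Two things must be known before such a model can be used:
\begin{itemize}
\item[(I)] that its local characteristics determine a process;
\item[(II)] what the law of this process looks like after a short time.
\end{itemize}
Kulik \cite{Ku} settled both for real-valued processes whose jump kernel is a state dependent $\alpha$-stable kernel plus a perturbation of lower order. He showed that the martingale problem is well posed and that the transition density has the form
\[
p_t(x,y)=\frac1{t^{1/\alpha}}\,g^{t,x}\Big(\frac{y-\chi_t(x)}{t^{1/\alpha}}\Big)+R_t(x,y),
\]
with a deterministic flow $\chi$, a stable density $g^{t,x}$, and a remainder which is small in three senses under three sets of assumptions.

The proof in \cite{Ku} builds a candidate for $p_t$ as a parametrix series and then has to recognise it as a transition density. This takes continuity and decay properties of the iterated kernels, an approximate fundamental solution, a maximum principle for approximately harmonic functions, and a localisation argument for uniqueness. The series is then estimated twice more to obtain the pointwise bounds.

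The present proof keeps a variant of Kulik's zero order approximation $p^0_t$ and dispenses with all of these steps. It rests on three observations.
\begin{enumerate}
\item Every \emph{signed} solution $m_t$ of the forward equation satisfies a Duhamel formula, and hence $\|m_t\|\le C\|m_0\|$ in total variation. This gives uniqueness. It also gives existence, because a measure annihilating the range of $\theta-L$ yields a solution growing like $e^{\theta t}$. The Hille--Yosida--Ray theorem then supplies positivity, the semigroup law and the Feller property.
\item Once $p_t$ is known to be a probability density, pointwise bounds need no iteration. The part of $p_t$ lying above a suitable trial bound has zero mass, by the same Gronwall inequality.
\item A stable exponent is linear in the drift and in the two one-sided intensities. The error made by freezing the stable part, and the distance from $p^0_t$ to the regression, are both controlled by increments of these parameters. So they are estimated together, from a single inequality for flows.
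\end{enumerate}
As by-products, $C_0^\infty$ turns out to be a core, and continuity of the residual kernel is needed only to identify the generator.

Sections \ref{s2} and \ref{s3} describe the model, the results and the related work. Section \ref{s4} proves the Duhamel formula, and Sections \ref{s5}--\ref{s7} deduce the three theorems. The Appendix is not used in these proofs. It deals with two hypotheses whose printed form in \cite{Ku} needs a correction; see Remarks \ref{r_cont} and \ref{r_sign}.

\section{Notation and preliminaries}\label{s2}

We write $C_\infty$ for the continuous functions on $\R$ that vanish at infinity, and $C_0^2$, $C_0^\infty$ for the compactly supported functions of class $C^2$, $C^\infty$. The symbol $\|\cdot\|$ is the supremum norm of a function or the total variation norm of a measure. For a measure $m$ we put $m(f)=\int f\,dm$ and $mk(y)=\int k(x,y)\,m(dx)$.

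Let $\alpha\in(0,2)$. We consider the operator
\[
Lf(x)=b(x)f'(x)+\int_\R\Big(f(x+u)-f(x)-uf'(x)1_{|u|\le1}\Big)\mu(x;du)
\]
with measurable characteristics, where
\[
\mu(x;du)=\mu^{(\alpha)}(x;du)+\nu(x;du)\ge0,\qquad
\mu^{(\alpha)}(x;du)=\lambda(x)\frac{1+\rho(x)\sgn u}{|u|^{1+\alpha}}\,du,\qquad |\rho|\le1 .
\]
The residual kernel $\nu$ may be signed. Its variation satisfies, for some $\beta<\alpha$,
\begin{equation}\label{small}
|\nu|(x;\{|u|>h\})\le Ch^{-\beta},\qquad h\in(0,1].
\end{equation}

A process $X$ solves the martingale problem $(L,C_0^2)$ if $f(X_t)-\int_0^tLf(X_s)\,ds$ is a martingale for each $f\in C_0^2$. The problem is \emph{well posed} if every initial law admits a c\`adl\`ag solution, unique in law. A \emph{Feller semigroup} is a strongly continuous semigroup on $C_\infty$ given by probability kernels. We quote three general facts from \cite[Chapter 4]{EK}.
\begin{itemize}
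\item[(F1)] (Hille--Yosida--Ray; Theorem 2.2.) Let $A$ be a densely defined operator in $C_\infty$ such that $Af(x)\le0$ whenever $f(x)=\sup f\ge0$. If $\theta-A$ has dense range for some $\theta>0$, then the closure of $A$ generates a strongly continuous positive contraction semigroup.
\item[(F2)] (Theorem 2.7.) A Feller semigroup and an initial law define a c\`adl\`ag Markov process.
\item[(F3)] (Theorem 4.2, Corollary 4.3.) If any two c\`adl\`ag solutions of a martingale problem with a common initial law have the same one-dimensional distributions, then any two such solutions have the same law.
\end{itemize}
We also use Gronwall's inequality in the following form. If $\delta>0$ and $\phi\ge0$ is bounded and measurable on $(0,T]$, then
\begin{equation}\label{gron}
\phi(t)\le A+C\int_0^ts^{-1+\delta}\phi(t-s)\,ds\ \text{ for all }t\quad\Longrightarrow\quad\phi\le C'A,
\end{equation}
with $C'=C'(C,\delta,T)$. To see this, choose $\theta$ with $C\Gamma(\delta)\theta^{-\delta}\le1/2$, multiply by $e^{-\theta t}$ and take the supremum.

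\section{The main results}\label{s3}

\subsection{Conditions}

The compensated drift is
\[
\wt b(x)=b(x)-1_{\alpha<1}\int_{|u|\le1}u\,\mu^{(\alpha)}(x;du)-1_{\beta<1}\int_{|u|\le1}u\,\nu(x;du).
\]
\begin{description}
\item[$\Hd$.] For some $\eta\in[0,1]$ with $\alpha+\eta>1$, we have $|\wt b(x)-\wt b(y)|\le C|x-y|^\eta$ when $|x-y|\le1$.
\item[$\Ha$.] The functions $\lambda,\rho$ are H\"older continuous of index $\zeta\in(0,\alpha)$, and $0<\lambda_{\min}\le\lambda\le\lambda_{\max}$.
\item[$\Hn$(i).] The bound \eqref{small} holds, and $\sup_x|\nu|(x;\{|u|\ge R\})\to0$ as $R\to\infty$.
\item[$\Hn$(ii).] We have $\nu(x;du)=q_\nu(x,u)\,du$, where, for some $\beta\in(0,\alpha)$ and $\gamma>0$,
\[
|q_\nu(x,u)|\le C|u|^{-1-\beta}1_{|u|\le1}+C|u|^{-1-\gamma}1_{|u|>1}.
\]
\item[$\Hc$.] The function $Lf$ is continuous for each $f\in C_0^\infty$.
\end{description}
Clearly $\Hn$(ii) implies $\Hn$(i).

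\begin{rem}\label{r_cont}
In place of $\Hc$, \cite{Ku} assumes that $b$ is continuous and that $x\mapsto\nu(x;\cdot)$ is vaguely continuous on $\R\setminus\{0\}$. Together with the other conditions, this gives $\Hc$ provided that $\nu(x;\cdot)$ has no atoms at $\pm1$; the proviso was added in \cite[(C2)]{KKS}. Some proviso is needed. If $1\le\beta<\alpha$, $b=\rho=0$, $\lambda=1$ and $\nu(x;\cdot)$ is the unit mass at $1+\frac12\sin x$, then $Lf$ jumps at $0$ whenever $f'(0)\ne0$. No generator on $C_\infty$ can then agree with $L$. Thus $\Hc$ is necessary for the assertion about the generator in Theorem \ref{t1}. By Proposition \ref{p_meas}, all the other assertions below hold with no continuity assumption.
\end{rem}

\subsection{The main statements}

The next three theorems are Theorems 3.1--3.3 of \cite{Ku}, with the core property added.

\begin{thm}\label{t1}
Assume $\Hd$, $\Ha$, $\Hn$\textup{(i)} and $\Hc$. Then the martingale problem $(L,C_0^2)$ is well posed. Its solution $X$ is a Feller process, is strong Feller, and has a transition density $p_t(x,y)$. The generator of $X$ is the closure of $(L,C_0^\infty)$, and $X$ is the only Feller process whose generator extends $(L,C_0^\infty)$.
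\end{thm}

Fix $T\ge1$ and
\[
0<\delta<\min(\delta_\eta,\delta_\zeta,\delta_\beta),\qquad
\delta_\eta=\frac{\eta+\alpha-1}\alpha,\quad\delta_\zeta=\frac\zeta\alpha,\quad\delta_\beta=\frac{\alpha-\beta}\alpha .
\]
\emph{Throughout the paper $0<t\le T$ and $r=t^{1/\alpha}$.} The constants $c,C>0$, and those implied by $\asymp$ and $O(\cdot)$, depend only on $T$, $\delta$, a bound for $|b(0)|$, and the constants in the conditions. Put\footnote{The Gaussian mollifier is normalised to have mass one; \cite{Ku} prints an extra factor $1/2$. For $1<t\le T$ one may also take $b_t=b$. This moves $\chi_t$ by a bounded amount and affects only the constants.}
\[
b_t(x)=b(x)+\int_\R u\big(1_{|u|\le r}-1_{|u|\le1}\big)\mu(x;du),\qquad
B_t(x)=\frac1{\sqrt\pi\,r}\int_\R b_t(x-z)e^{-z^2/r^2}dz,
\]
and let $\chi_s(x)$ solve $\frac d{ds}\chi_s=B_s(\chi_s)$, $\chi_0=x$. With $\upsilon=2\lambda\rho$, define
\begin{gather*}
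\lambda_t(x)=\frac1t\int_0^t\lambda(\chi_s(x))\,ds,\qquad
\rho_t(x)=\frac1{t\lambda_t(x)}\int_0^t(\lambda\rho)(\chi_s(x))\,ds,\\
\upsilon_t(x)=\int_0^t\upsilon(\chi_s(x))W_\alpha(t;s)\,ds,\qquad
W_\alpha(t;s)=\frac1r\int_{s^{1/\alpha}}^{r}\frac{du}{u^\alpha}.
\end{gather*}
By Fubini's theorem, $\int_0^tW_\alpha(t;s)\,ds=1$. Let $g^{t,x}$ be the stable density with characteristic exponent
\[
i\xi\upsilon_t(x)+\int_\R\big(e^{iu\xi}-1-iu\xi1_{|u|\le1}\big)\lambda_t(x)\frac{1+\rho_t(x)\sgn u}{|u|^{1+\alpha}}\,du ,
\]
and set
\[
\pmain_t(x,y)=\frac1r\,g^{t,x}\Big(\frac{y-\chi_t(x)}r\Big),\qquad R_t(x,y)=p_t(x,y)-\pmain_t(x,y).
\]

\begin{thm}\label{t2}
\textup{I.} Under the assumptions of Theorem \ref{t1},
\[
\sup_x\int_\R|R_t(x,y)|\,dy\le Ct^\delta .
\]
\textup{II.} Suppose also that, for some $\delta_\nu>0$,
\begin{equation}\label{invert}
\sup_w\ \frac1r\int_\R|\nu|\big(x;\{|u|>r,\ |x+u-w|\le r\}\big)\,dx\le Ct^{-1+\delta_\nu}.
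\end{equation}
Then $\sup_{x,y}|R_t(x,y)|\le Ct^{-1/\alpha+\delta_\infty}$, where $\delta_\infty=\min(\delta,\delta_\nu)$.
\end{thm}

\begin{rem}\label{r_sign}
In \cite{Ku}, condition \eqref{invert} is printed with $\nu$ under the integral and the absolute value outside. This makes no difference when $\nu\ge0$, and the proof given there uses the condition for $|\nu|$. For signed $\nu$ the printed version does not imply the conclusion; a counterexample is given in Appendix \ref{sA2}.
\end{rem}

For the last statement, put
\[
G_t^{(\alpha,\beta,\gamma)}(x,y)=
\begin{cases}
t^{-1/\alpha},&|y-x|\le r\wedge1,\\
t^{\beta/\alpha}|y-x|^{-1-\beta},&r\wedge1<|y-x|\le1,\\
t^{\beta/\alpha}|y-x|^{-1-\gamma},&|y-x|>1.
\end{cases}
\]

\begin{thm}\label{t3}
Assume $\Hd$, $\Ha$, $\Hn$\textup{(ii)} and $\Hc$. Let $\beta'=\max(\beta,\alpha-\zeta)$, $\gamma'=\min(\alpha,\gamma)$ and $\delta'=(\alpha-\beta')/\alpha$. Then
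\[
|R_t(x,y)|\le Ct^\delta G_t^{(\alpha,\alpha,\alpha)}(\chi_t(x),y)+Ct^{\delta'}G_t^{(\alpha,\beta',\gamma')}(\chi_t(x),y).
\]
\end{thm}

\subsection{Some related results}

\emph{1. Other proofs.} Knopova, Kulik and Schilling \cite{KKS} extend Theorems \ref{t1} and \ref{t2} to several dimensions and variable order, for bounded drift. They follow the scheme of \cite{Ku}, whose approximate fundamental solutions originate in \cite{KK}. Menozzi and Zhang \cite{MZ} obtain two-sided and gradient bounds for isotropic noise and unbounded drift, without a residual kernel. They use parametrix expansions for smooth coefficients and a passage to the limit.

\emph{2. Freezing along a flow.} Freezing the coefficients along a backward flow is an established idea; see \cite{DM,KK}. The mollified flows, the averaging of the parameters along them, and the splitting of the jumps at level $t^{1/\alpha}$ are taken from \cite{Ku}. So are the standard devices of separating the large jumps in Lemma \ref{l_stable} and of halving the distance in \eqref{conv}. Everything needed about these objects is proved here.

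\emph{3. Testing against frozen densities.} Bass and Perkins \cite{BP} proved uniqueness for martingale problems by testing the difference of two solutions against densities frozen at the terminal point. Their method is applied to stable-driven equations in \cite{Hu,MM}. Proposition \ref{p_duh} is a time-dependent version of their argument. We apply it to arbitrary signed solutions, so that it also verifies the classical range condition in (F1). The approximation in Appendix \ref{sA1} follows Krylov's familiar scheme; see \cite{Kuhn} for the L\'evy-type setting.

\section{Preliminaries to the proofs: a zero order approximation and the Duhamel formula}\label{s4}

In this section we assume $\Hd$, $\Ha$ and $\Hn$(i), but not $\Hc$.

\subsection{Stable densities}

Put $G(w)=(1+|w|)^{-1-\alpha}$ and $\psi=(\psi_+,\psi_-)$, where
\[
\psi_\pm(\xi)=\int_0^\infty\big(e^{\pm iu\xi}-1\mp iu\xi1_{u\le1}\big)\frac{du}{u^{1+\alpha}}.
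\]
Let $K$ be the convex set of all $a=(a_+,a_-)\in[0,\infty)^2$ with $2\lambda_{\min}\le a_++a_-\le2\lambda_{\max}$. Let $g_a$ be the density with characteristic function $e^{a\cdot\psi}$.

\begin{lem}\label{l_stable}
Uniformly in $a\in K$ and $w\in\R$,
\[
g_a(w)+(1+|w|)|g_a'(w)|+|g_a''(w)|+|\nabla_ag_a(w)|\le CG(w).
\]
\end{lem}

\begin{proof}
Let $\psi^0_\pm$ be the part of the integral $\psi_\pm$ over $(0,1]$, and let $f_a$ have characteristic function $e^{a\cdot\psi^0}$. The functions $\psi^0_\pm$ are smooth, their derivatives grow at most polynomially, and $\operatorname{Re}\psi^0_\pm\le C-c|\xi|^\alpha$. Hence $f_a$ and $\nabla_af_a$ stay in a bounded subset of the Schwartz space. The remaining jumps contribute
\[
g_a=e^{a_+M_++a_-M_-}f_a,\qquad M_\pm h(w)=\int_1^\infty\big(h(w\mp u)-h(w)\big)\frac{du}{u^{1+\alpha}}.
\]
We have $G*G\le CG$, since one of $|v|$, $|w-v|$ is at least $|w|/2$. So the operators $M_\pm$ are bounded in the norm $\sup|h|/G$. They commute with each other and with $d/dw$, and therefore $g_a$, $g_a'$, $g_a''$ and $\nabla_ag_a$ are $O(G)$. Finally, a change of variables gives
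\[
\psi_\pm(h\xi)=h^\alpha\Big(\psi_\pm(\xi)\mp i\xi\int_1^hu^{-\alpha}du\Big),\qquad h>0.
\]
Differentiating $e^{a\cdot\psi(h\xi)}$ at $h=1$ and inverting the Fourier transform, we get
\[
-g_a-wg_a'=\alpha\,a\cdot\nabla_ag_a+(a_+-a_-)g_a' .
\]
Hence $wg_a'=O(G)$ as well.
\end{proof}

\subsection{The drift and the flows}

Let $c_t=\int_0^ru^{-\alpha}du$ if $\alpha<1$, and $c_t=\int_1^ru^{-\alpha}du$ if $\alpha\ge1$. Put $V_t=\wt b+c_t\upsilon$. The definitions give
\begin{equation}\label{VV}
V_t-V_s=rW_\alpha(t;s)\,\upsilon,\qquad
(b_t-V_t)(x)=\int_\R u\big(1_{|u|\le r}-1_{\beta\ge1}1_{|u|\le1}\big)\nu(x;du).
\end{equation}

\begin{lem}\label{l_drift}
We have
\begin{gather}
|\nu|(x;\{|u|>r\})+r^{-2}\int_{|u|\le r}u^2\,|\nu|(x;du)\le Ct^{-1+\delta},\label{nu}\\
|V_t(x)-V_t(x')|\le Ct^{-1+\delta}(r+|x-x'|),\label{V}\\
\|b_t-V_t\|+\|B_t-V_t\|+r\Lip B_t\le Ct^{-1+\delta}r,\qquad \int_0^t\|B_s-V_t\|\,ds\le Cr.\label{B}
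\end{gather}
\end{lem}

\begin{proof}
Sum \eqref{small} over dyadic annuli. This bounds the left side of \eqref{nu} by $Cr^{-\beta}$, and $\|b_t-V_t\|$ by $Cr^{1-\beta}(1+|\log t|)$. Both bounds suffice, since $r^{-\beta}=t^{-1+\delta_\beta}$.

Next, $|c_t|\le Cr^{1-\alpha}(1+|\log t|)$. So the oscillation of $V_t$ on an interval of length $r$ is at most
\[
C(r^\eta+|c_t|r^\zeta)\le Cr\big(t^{-1+\delta_\eta}+t^{-1+\delta_\zeta}(1+|\log t|)\big)\le Ct^{-1+\delta}r .
\]
Chaining such intervals gives \eqref{V}, which then holds for $b_t$ too. Integrating $b_t(x-z)-b_t(x)$ against the Gaussian mollifier and against its derivative gives the bounds for $B_t-b_t$ and $B_t'$. The last inequality follows from $\|B_s-V_t\|\le Cs^{-1+\delta+1/\alpha}+CrW_\alpha(t;s)$.
\end{proof}

Thus $\Lip B_s$ and $B_s(0)$ are integrable on $(0,T]$. So the flow $\chi_s(x)$ and the backward flow
\[
\tfrac d{ds}\kappa_s(y)=-B_s(\kappa_s(y)),\qquad\kappa_0(y)=y,
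\]
are well defined and continuous. Moreover, $\sup_x|\chi_t(x)-x|/(1+|x|)\to0$ as $t\to0$. We write
\[
\varrho=\varrho_t(x,y)=r+|y-\chi_t(x)|.
\]

\begin{lem}\label{l_flow}
Uniformly in $0\le s\le t$, we have $r+|\kappa_{t-s}(y)-\chi_s(x)|\asymp\varrho$.
\end{lem}

\begin{proof}
Let $D_s=\kappa_{t-s}(y)-\chi_s(x)$. Then $D_s'=B_{t-s}(\kappa_{t-s}(y))-B_s(\chi_s(x))$, and by \eqref{V}
\[
|D_s'|\le Ct^{-1+\delta}(r+|D_s|)+\|B_{t-s}-V_t\|+\|B_s-V_t\|.
\]
By \eqref{B} and the classical Gronwall lemma, run in either direction, $r+|D_s|\le C(r+|D_{s'}|)$ for all $s,s'\in[0,t]$. Since $r+|D_t|=\varrho$, the claim follows.
\end{proof}

\subsection{The zero order approximation}

Put $a(z)=\lambda(z)(1+\rho(z),1-\rho(z))\in K$. The stable part of $L$ frozen at $z$ is the operator
\[
L^zf(x)=V_t(z)f'(x)+\int_\R\Big(f(x+u)-f(x)-uf'(x)1_{|u|\le r}\Big)\mu^{(\alpha)}(z;du).
\]
By the first identity in \eqref{VV}, it does not depend on $t$. It multiplies $e^{i\xi x}$ by
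\[
\Psi(z,\xi)=i\xi V_t(z)+t^{-1}a(z)\cdot\psi(r\xi).
\]
We define
\[
p^0_t(x,y)=\frac1{2\pi}\int_\R\exp\Big(i\xi(x-y)+\int_0^t\Psi(\kappa_s(y),\xi)\,ds\Big)d\xi=\frac1r\,g_{a^0}(w^0),
\]
where
\[
a^0=\frac1t\int_0^ta(\kappa_s(y))\,ds,\qquad rw^0=y-x-\int_0^tV_t(\kappa_s(y))\,ds .
\]
All operators act on the variable $x$. The Fourier integral shows that $p_t^0$ is locally Lipschitz in $t>0$, that $\partial_tp^0_t=L^{\kappa_t(y)}p^0_t$ for almost every $t$, and that
\begin{equation}\label{Lz}
L^zp^0_t(x,y)=-\frac{V_t(z)}{r^2}\,g_{a^0}'(w^0)+\frac{a(z)}{tr}\cdot\nabla_ag_{a^0}(w^0).
\end{equation}
The error $(L-\partial_t)p_t^0$ is therefore
\[
\Phi_t(x,y)=(L-L^{\kappa_t(y)})p^0_t(x,y).
\]
We measure it with the kernels
\[
S_t=t\varrho^{-1-\alpha},\qquad H_t=\big(t^\delta+(\varrho^\zeta\wedge1)\big)S_t,\qquad
J_t(x,y)=\int_{|u|>r}p^0_t(x+u,y)\,|\nu|(x;du).
\]

\begin{prop}\label{p_main}
We have
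\[
p^0_t\le CS_t,\qquad|p^0_t-\pmain_t|\le CH_t,\qquad|\Phi_t|\le Ct^{-1}H_t+J_t.
\]
\end{prop}

\begin{proof}
Write $\pmain_t(x,y)=r^{-1}g_{a^1}(w^1)$, where $a^1=t^{-1}\int_0^ta(\chi_s(x))\,ds$ and, by \eqref{VV} and \eqref{B},
\begin{equation}\label{w1}
rw^1=y-\chi_t(x)-r\upsilon_t(x)=y-x-\int_0^tV_t(\chi_s(x))\,ds+O(t^\delta r).
\end{equation}
Since $\upsilon_t$ is bounded, $1+|w^1|\asymp\varrho/r$. By \eqref{B}, $rw^0=\kappa_t(y)-x+O(r)$. So $1+|w^0|\asymp\varrho/r$ as well, by Lemma \ref{l_flow}. For any $a\in K$ and any $w$ with $1+|w|\asymp\varrho/r$, Lemma \ref{l_stable} gives
\begin{equation}\label{gS}
g_a(w)+\frac\varrho r\,|g_a'(w)|+|g_a''(w)|+|\nabla_ag_a(w)|\le CrS_t.
\end{equation}
In particular, $p^0_t+\pmain_t\le CS_t$. Also, for $z=\chi_s(x)$ and $z'=\kappa_{t-s}(y)$, Lemma \ref{l_flow}, \eqref{V} and $\Ha$ give
\begin{equation}\label{incr}
|V_t(z)-V_t(z')|\le Ct^{-1+\delta}\varrho,\qquad|a(z)-a(z')|\le C(\varrho^\zeta\wedge1).
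\end{equation}

\emph{Distance to the regression.} Integrating \eqref{incr} over $s$ and using \eqref{w1}, we get
\[
|w^0-w^1|\le Ct^\delta\varrho/r,\qquad|a^0-a^1|\le C(\varrho^\zeta\wedge1).
\]
If $t$ is smaller than a suitable constant, then $1+|w|\asymp\varrho/r$ on the whole segment from $w^0$ to $w^1$. The mean value theorem and \eqref{gS} then give $|p^0_t-\pmain_t|\le CH_t$. For the remaining $t$ this bound follows from $S_t\le CH_t$.

\emph{The error term.} By \eqref{Lz}, \eqref{gS} and \eqref{incr} with $s=0$, we have $|(L^x-L^{\kappa_t(y)})p^0_t|\le Ct^{-1}H_t$. It remains to estimate, for $f=p^0_t(\cdot,y)$,
\[
(L-L^x)f(x)=(b_t-V_t)(x)f'(x)+\int_\R\Big(f(x+u)-f(x)-uf'(x)1_{|u|\le r}\Big)\nu(x;du).
\]
By \eqref{gS}, $f(x)+r|f'(x)|+r^2\sup_{|u|\le r}|f''(x+u)|\le CS_t(x,y)$. Use Taylor's formula for $|u|\le r$. By \eqref{nu} and \eqref{B}, the whole expression is at most $Ct^{-1+\delta}S_t+J_t$ in absolute value.
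\end{proof}

Recall that $\varrho=r+|y-\chi_t(x)|\asymp r+|\kappa_t(y)-x|$, that $\zeta<\alpha$, and that $\delta<\delta_\zeta$. Direct integration gives
\begin{equation}\label{H}
\int S_t\,dy+rS_t\le C,\qquad\int H_t\,dy+\int H_t\,dx+rH_t\le Ct^\delta .
\end{equation}
By \eqref{nu}, we then have $\int J_t\,dy+rJ_t\le Ct^{-1+\delta}$. Hence
\begin{equation}\label{Phi}
\int|\Phi_t(x,y)|\,dy\le Ct^{-1+\delta},\qquad|\Phi_t(x,y)|\le Ct^{-1+\delta-1/\alpha}.
\end{equation}

\subsection{The forward equation}

A \emph{solution of the forward equation} is a measurable family $(m_t)_{0\le t\le T}$ of signed measures such that $\sup_t\|m_t\|<\infty$ and
\begin{equation}\label{FE}
m_t(f)=m_0(f)+\int_0^tm_s(Lf)\,ds,\qquad f\in C_0^\infty.
\end{equation}
In particular, $t\mapsto m_t(f)$ is continuous for every $f\in C_\infty$.

Let $\mathcal D$ be the space of $C^2$ functions for which $|f|_{\mathcal D}=\|f\|+\|(1+|x|)f'\|+\|f''\|$ is finite. Since $b$ grows at most linearly, $\|Lf\|\le C|f|_{\mathcal D}$. So \eqref{FE} extends to $C_0^2$ by mollification. It extends further to $\mathcal D$. Indeed, fix $\vartheta\in C_0^\infty$ with $1_{[-1,1]}\le\vartheta\le1_{[-2,2]}$. For $f\in\mathcal D$, the functions $f_n=f\vartheta(\cdot/n)$ are bounded in $\mathcal D$, and $f_n\to f$, $Lf_n\to Lf$ boundedly and pointwise. Taking $f=1$ shows that solutions conserve mass.

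\begin{prop}\label{p_duh}
Let $(m_t)$ solve the forward equation. Then for $t>0$ the measure $m_t$ has the density
\begin{equation}\label{duh}
m_0p^0_t+\int_0^tm_{t-s}\Phi_s\,ds .
\end{equation}
Moreover, with a constant $C_*$ that does not depend on the solution,
\begin{equation}\label{apriori}
\|m_t\|\le C_*\|m_0\|,\qquad t\le T.
\end{equation}
In particular, a solution is determined by $m_0$.
\end{prop}

\begin{proof}
Fix $y$ and $0<\eps<t$. Put $f_s=p^0_{t-s}(\cdot,y)$ for $0\le s\le t-\eps$. By Lemma \ref{l_stable} and \eqref{Lz}, the $f_s$ are bounded in $\mathcal D$, the $\partial_sf_s$ are bounded in $C_\infty$, and $Lf_s(x)$ is continuous in $s$. For $s<s'$,
\[
m_{s'}(f_{s'})-m_s(f_s)=\int_s^{s'}\big(m_u(Lf_{s'})+m_s(\partial_uf_u)\big)\,du .
\]
Sum this over a partition of $[0,t-\eps]$ and let the mesh tend to zero. Dominated convergence gives
\begin{equation}\label{duh_eps}
m_{t-\eps}p^0_\eps(y)=m_0p^0_t(y)+\int_\eps^tm_{t-s}\Phi_s(y)\,ds .
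\end{equation}
By \eqref{Phi}, the right side tends to \eqref{duh} in $L_1(dy)$ as $\eps\to0$.

Now let $f\in C_0^\infty$. By Proposition \ref{p_main} and \eqref{H}, uniformly in $x$ as $\eps\to0$,
\[
\int p^0_\eps(x,y)f(y)\,dy=\int f\big(\chi_\eps(x)+\eps^{1/\alpha}w\big)g^{\eps,x}(w)\,dw+o(1)=f(x)+o(1).
\]
The last step uses $g^{\eps,x}\le CG$ and $|\chi_\eps(x)-x|\le o(1)(1+|x|)$. Hence the integral of $f$ against the left side of \eqref{duh_eps} is $m_{t-\eps}(f)+o(1)$, which tends to $m_t(f)$. This proves \eqref{duh}. By \eqref{H} and \eqref{Phi} it follows that
\[
\|m_t\|\le C\|m_0\|+C\int_0^ts^{-1+\delta}\|m_{t-s}\|\,ds,
\]
and \eqref{gron} gives \eqref{apriori}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

\emph{Step 1: The semigroup.} The operator $L$ maps $C_0^\infty$ into $C_\infty$, by $\Hc$ and the tail condition in $\Hn$(i). It satisfies the maximum principle in (F1) because $\mu\ge0$.

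Choose $\theta>0$ with $e^\theta>C_*$. Suppose that a finite signed measure $m$ annihilates $(\theta-L)C_0^\infty$. Then $m_t=e^{\theta t}m$ solves the forward equation. By \eqref{apriori} at $t=1$, we get $e^\theta\|m\|\le C_*\|m\|$, so $m=0$. By the Hahn--Banach theorem, $\theta-L$ has dense range.

By (F1), the closure of $(L,C_0^\infty)$ generates a positive contraction semigroup $P_t$. Its kernels $P_t(x,\cdot)$ solve the forward equation and so have mass one. Thus $P_t$ is a Feller semigroup. The kernels of any Feller semigroup whose generator extends $(L,C_0^\infty)$ also solve the forward equation, so they are equal to $P_t(x,\cdot)$.

\emph{Step 2: The martingale problem.} By (F2), each initial law gives a c\`adl\`ag Markov process with semigroup $P_t$. It solves the martingale problem, by the Markov property and \eqref{FE} for $f\in C_0^2$. Conversely, the one-dimensional distributions of any solution satisfy \eqref{FE}, so they are determined by the initial law. By (F3), the problem is well posed.

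\emph{Step 3: The density and the strong Feller property.} By Proposition \ref{p_duh}, $P_t(x,\cdot)$ has the density
\begin{equation}\label{p}
p_t(x,y)=p^0_t(x,y)+\int_0^t\!\!\int_\R P_{t-s}(x,dz)\,\Phi_s(z,y)\,ds .
\end{equation}
To fix a version, we take the positive part of the right side where the integral converges absolutely, and $p^0_t(x,y)$ elsewhere. Then, for all $t,x,y$,
\begin{equation}\label{p-p0}
|p_t(x,y)-p^0_t(x,y)|\le\int_0^t\!\!\int_\R p_{t-s}(x,z)|\Phi_s(z,y)|\,dz\,ds .
\end{equation}
Integrating in $y$ and using \eqref{Phi}, Proposition \ref{p_main} and \eqref{H}, we obtain
\begin{equation}\label{L1}
\int_\R|p_t(x,y)-\pmain_t(x,y)|\,dy\le Ct^\delta .
\end{equation}
Let $f$ be bounded and measurable. By \eqref{L1}, $P_tf=P_\eps P_{t-\eps}f$ is the uniform limit, as $\eps\to0$, of the functions
\[
x\mapsto\int_\R\pmain_\eps(x,y)P_{t-\eps}f(y)\,dy .
\]
These are continuous by Scheff\'e's lemma, since $\pmain_\eps(x,\cdot)$ is a probability density whose values depend continuously on $x$. Hence $P_tf$ is continuous. \qed

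\section{Proof of Theorem \ref{t2}}\label{s6}

Statement I is \eqref{L1}. Statement II and Theorem \ref{t3} both follow from the next lemma.

\begin{lem}\label{l_comp}
Fix $x$, $\eps>0$ and $A\ge1$. Let $\omega_t(y)>0$ be a measurable function with $p^0_t(x,y)\le A\omega_t(y)$. Suppose that, for all $0<s<t\le T$ and all $y$,
\begin{equation}\label{test}
\int_\R h(z)|\Phi_s(z,y)|\,dz\le As^{-1+\eps}\omega_t(y)\qquad\text{whenever}\quad0\le h\le\omega_{t-s},\ \ \int_\R h\le1 .
\end{equation}
Then $|p_t(x,y)-p^0_t(x,y)|\le C't^\eps\omega_t(y)$, where $C'$ depends only on $A,\eps,T$.
\end{lem}

\begin{proof}
Choose $\theta>0$ with $A\Gamma(\eps)\theta^{-\eps}\le1/2$, and put $N_t=2Ae^{\theta t}$. Split the density as
\[
p_t(x,\cdot)=N_th_t+u_t,\qquad h_t=\frac{p_t(x,\cdot)}{N_t}\wedge\omega_t,\qquad u_t=\big(p_t(x,\cdot)-N_t\omega_t\big)_+ .
\]
Insert this in \eqref{p-p0} and apply \eqref{test} to $h_{t-s}$. Since $A+A\int_0^tN_{t-s}s^{-1+\eps}ds\le N_t$, we find
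\[
u_t(y)\le\int_0^t\!\!\int_\R u_{t-s}(z)|\Phi_s(z,y)|\,dz\,ds .
\]
By \eqref{Phi}, the function $\phi(t)=\int u_t\le1$ satisfies the hypothesis of \eqref{gron} with zero constant term. So $u_t=0$ almost everywhere, for every $t$. Now \eqref{p-p0} and \eqref{test} give
\[
|p_t(x,y)-p^0_t(x,y)|\le AN_T\,\omega_t(y)\int_0^ts^{-1+\eps}ds.\qedhere
\]
\end{proof}

Assume \eqref{invert}. By Proposition \ref{p_main} and Lemma \ref{l_flow},
\[
p^0_t(x+u,y)\le\frac Cr\,G\Big(\frac{\kappa_t(y)-x-u}r\Big)\le\frac Cr\sum_{j\in\mathbb Z}G(j)\,1_{|x+u-(\kappa_t(y)-jr)|\le r}.
\]
Applying \eqref{invert} to each term gives $\int J_t\,dx\le Ct^{-1+\delta_\nu}$. Together with \eqref{H}, this yields
\begin{equation}\label{dual}
\int_\R|\Phi_t(x,y)|\,dx\le Ct^{-1+\delta_\infty}.
\end{equation}
We check \eqref{test} for $\omega_t=t^{-1/\alpha}$ and $\eps=\delta_\infty$. If $s\le t/2$, use $h\le Ct^{-1/\alpha}$ and \eqref{dual}. If $s>t/2$, use $\int h\le1$ and the second bound in \eqref{Phi}. Lemma \ref{l_comp} now gives $|p_t-p^0_t|\le Ct^{-1/\alpha+\delta_\infty}$. Since $|p^0_t-\pmain_t|\le CH_t\le Ct^{-1/\alpha+\delta}$, statement II follows. \qed

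\section{Proof of Theorem \ref{t3}}\label{s7}

Let $\varphi(v)=v^{-1-\beta'}$ for $0<v\le1$, and $\varphi(v)=v^{-1-\gamma'}$ for $v>1$. Put
\[
F_t(v)=tv^{-1-\alpha}+t^{1-\delta}\varphi(v),\qquad E_t(z)=F_t(r+|z|).
\]
The function $F_t(v)$ increases in $t$ and decreases in $v$, and $F_t(v/2)\le CF_t(v)$. Also $\int E_t\le C$, because $\delta'=\min(\delta_\beta,\delta_\zeta)>\delta$. It follows that
\begin{equation}\label{conv}
E_s*E_{s'}\le CE_t\qquad\text{whenever}\quad s,s'\le t\le s+s'.
\end{equation}
Indeed, for each $v$, one of the numbers $s^{1/\alpha}+|z-v|$ and $(s')^{1/\alpha}+|v|$ is at least $c(r+|z|)$. The corresponding factor in $E_s(z-v)E_{s'}(v)$ is at most $CE_t(z)$, and the other factor has bounded integral.

Take $\omega_t(y)=E_t(y-\chi_t(x))=F_t(\varrho)$. Then $S_t\le\omega_t$ and $H_t\le t^\delta\omega_t$. By Lemma \ref{l_flow},
\begin{equation}\label{Eflow}
E_t(\kappa_{t-s}(y)-\chi_s(x))\asymp\omega_t(y),\qquad0\le s\le t.
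\end{equation}
In particular, $p^0_t(x,y)\le CE_t(\kappa_t(y)-x)$ for all $x,y$. For $|u|>r$, condition $\Hn$(ii) gives
\[
|q_\nu(x,u)|\le C\varphi(r+|u|)\le Ct^{-1+\delta}E_t(u).
\]
Hence $J_t(x,y)\le Ct^{-1+\delta}(E_t*E_t)(\kappa_t(y)-x)$. By \eqref{conv} and Proposition \ref{p_main},
\[
|\Phi_t(x,y)|\le Ct^{-1+\delta}E_t(\kappa_t(y)-x).
\]
Using \eqref{conv} and \eqref{Eflow} once more, we get
\[
\int_\R\omega_{t-s}(z)|\Phi_s(z,y)|\,dz\le Cs^{-1+\delta}E_t\big(\kappa_s(y)-\chi_{t-s}(x)\big)\le Cs^{-1+\delta}\omega_t(y).
\]
So Lemma \ref{l_comp} applies with $\eps=\delta$. Together with Proposition \ref{p_main}, it gives
\[
|R_t(x,y)|\le Ct^\delta\omega_t(y)=Ct^\delta\cdot t\varrho^{-1-\alpha}+Ct\varphi(\varrho).
\]
Finally, $t\varrho^{-1-\alpha}\le CG_t^{(\alpha,\alpha,\alpha)}(\chi_t(x),y)$ and $t\varphi(\varrho)\le Ct^{\delta'}G_t^{(\alpha,\beta',\gamma')}(\chi_t(x),y)$. \qed

\appendix
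\section{Appendix}

\subsection{Removing the continuity assumption}\label{sA1}

\begin{prop}\label{p_meas}
Theorems \ref{t1}--\ref{t3} remain true without $\Hc$, except for the last sentence of Theorem \ref{t1}.
\end{prop}

\begin{proof}
Only Step 1 of Section \ref{s5} used $\Hc$. So it suffices to construct a Feller semigroup whose kernels solve the forward equation.

Let $k_n$ be smooth probability densities supported in $[-1/n,1/n]$. Let $L_n$ be obtained by convolving $b$, $\mu^{(\alpha)}$ and $\nu$ with $k_n$ in the variable $x$; that is,
\[
L_nf(x)=\int k_n(x-z)\,L[f(\cdot+x-z)](z)\,dz .
\]
These operators satisfy $\Hc$, and they satisfy $\Hd$, $\Ha$, $\Hn$(i) uniformly in $n$. For $f\in C_0^\infty$, the functions $L_nf$ are bounded and vanish at infinity, both uniformly in $n$. Also $\|L_nf-k_n*Lf\|\to0$, so $L_nf\to Lf$ locally in measure. By \eqref{L1} and the semigroup law, the corresponding semigroups satisfy
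\begin{equation}\label{ui}
P^n_t(x,A)\le\sup_zP^n_\eps(z,A)\le C\eps^\delta+C\eps^{-1/\alpha}|A|,\qquad0<\eps\le t\wedge1,
\end{equation}
where $|A|$ is the Lebesgue measure of $A$.

Fix $x$. For $f\in C_0^\infty$ the functions $t\mapsto P^n_tf(x)$ are equi-Lipschitz. So, along a subsequence, $P^n_t(x,\cdot)$ converges vaguely to a measure $m_t$ for every $t$. By \eqref{ui}, the densities are uniformly integrable for $t>0$. They therefore converge weakly in $L_1$ on bounded intervals, and $P^n_tL_nf(x)\to m_t(Lf)$. Thus $m_t$ solves \eqref{FE} with $m_0=\delta_x$.

By uniqueness, the whole sequence converges, so $P_t(x,\cdot):=m_t$ is a measurable kernel. It has mass one. Uniqueness also gives the Chapman--Kolmogorov equation. Step 3 of Section \ref{s5} now applies and shows that $P_tf$ is continuous for $t>0$. Strong continuity follows from $\|P_tf-f\|\le t\|Lf\|$, $f\in C_0^\infty$.

It remains to prove decay at infinity. The functions $f_n(x)=n^{-1}\sum_{j=n+1}^{2n}\vartheta(2^{-j}x)$ equal $1$ on $[-2^n,2^n]$, and $\|(1+|x|)f_n'\|+\|f_n''\|\le C/n$. Hence, for every $R\ge1$,
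\[
\|Lf_n\|\le CR/n+\sup_x\mu(x;\{|u|>R\}),
\]
and so $\|Lf_n\|\to0$. For $x$ outside the support of $f_n$ we have $P_t(x,[-2^n,2^n])\le t\|Lf_n\|$. Therefore $P_t$ preserves $C_\infty$.
\end{proof}

\subsection{The variation is needed in \eqref{invert}}\label{sA2}

Let $0<\beta<\alpha<1$, $\lambda=1$ and $\rho=0$. Put $h_j=2^{-j}$, $\eps_j=h_j^{1+\alpha-\beta}$, and $\nu=\sum_{j\ge1}\nu_j$, where
\[
\nu_j(x;du)=(2h_j)^{-1-\alpha}\sgn(u)\,1_{h_j<|u|<2h_j}\,1_{|x+u-10j|<\eps_j}\,du .
\]
Put $b(x)=\int u\,\nu(x;du)$, so that $\wt b=0$. For each $x$ at most one $\nu_j$ is non-zero, and $\|\nu_j(x;\cdot)\|\le Ch_j^{-\beta}$. Also $|\nu|\le\mu^{(\alpha)}$. So the assumptions of Theorem \ref{t1} hold with $\eta=1$ and any $\zeta<\alpha$, as do the continuity assumptions of \cite{Ku}. We may therefore take $\alpha-\beta<\delta<\delta_\beta$.

If $|\nu|$ is replaced by $\nu$ in \eqref{invert}, the integral is zero: after the substitution $v=x+u$, the integrand is odd in $u$. We show that nevertheless the bound $|R_t|\le Ct^{-1/\alpha+\delta}$ fails.

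Here $p^0_s(z,y)=k_s(y-z)$ is a symmetric stable kernel, and
\[
\Phi_s(z,y)=\int\big(k_s(y-z-u)-k_s(y-z)\big)\nu(z;du).
\]
Take $j$ large and write $h=h_j$, $\eps=\eps_j$. Let $x=10j+3h/2$, $|y-10j|<\eps/2$ and $t=\theta h^\alpha$. By \eqref{p-p0}, \eqref{Phi} and scaling, we can fix $\theta>0$ so small that $P_s(x,[x-h/4,x+h/4])\ge3/4$ for all $s\le t$ and all large $j$. The integral in \eqref{p} has three parts.

The term $k_s(y-z-u)$, integrated against $\nu_j$, contributes
\[
(2h)^{-1-\alpha}\int_0^t\!\int_{|v-10j|<\eps}k_s(y-v)\int_{h<|v-z|<2h}\sgn(v-z)\,P_{t-s}(x,dz)\,dv\,ds .
\]
The innermost integral is at most $-1/2$. Keeping only $s\le\eps^\alpha$, we see that this part is at most
\[
-ch^{-1-\alpha}\eps^\alpha=-ch^{-1+\alpha(\alpha-\beta)}.
\]
The term $k_s(y-z)$, integrated against $\nu_j$, involves only $|y-z|\ge h/2$, where $k_s\le C/h$. It contributes $O(h^{-1+\alpha-\beta})$. The kernels $\nu_i$ with $i\ne j$ involve only $|y-z|\ge5$ and $|u|\le1$. Since $k_s'$ is bounded there and $\int|u|\,|\nu|(z;du)\le C$, they contribute $O(t)$.

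As $\alpha<1$, the first part dominates. Hence $|p_t(x,y)-p^0_t(x,y)|\ge ct^{-1/\alpha+\alpha-\beta}$ for almost all such $y$. On the other hand, $|p^0_t-\pmain_t|\le Ct^{-1/\alpha+\delta}$ and $\delta>\alpha-\beta$. So $t^{1/\alpha-\delta}\operatorname{ess\,sup}_y|R_t(x,y)|\to\infty$ as $j\to\infty$.

\end{document}
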